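\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bdW}{\overleftarrow{dW}}
\title{An exact stationarity criterion for quadratic Hawkes processes and application to the infinite mean regime}
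\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when a quadratic Hawkes process, with non-zero and exponentially bounded kernels of general shape, has a stationary version. No moment of the intensity is assumed. Such a version exists if and only if the Lyapunov exponent of a homogeneous stochastic Volterra equation is strictly negative. It is then unique and is reached geometrically fast in total variation. We apply this criterion to the conjecture of Aubrun, Benzaquen and Bouchaud that the process is stationary whenever its linear Hawkes component is subcritical. The stationary regime with infinite mean that they predicted does exist, but the conjecture is false: a strong enough trend feedback destroys stationarity for all the above kernel shapes, and for power laws as well. For exponential kernels we give the phase boundary in closed form.
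\end{abstract}

\section{Introduction}

We consider the quadratic Hawkes process of \cite{BDB}. It is a marked point process with centered marks of unit variance, whose counting process $N$ has the stochastic intensity
\begin{equation}\label{model}
\lambda_t=\mu+\int_{(-\infty,t)}h(t-s)\,dN_s+\Big|\ell+\int_{(-\infty,t)}k(t-s)\,dP_s\Big|^2 .
\end{equation}
Here the price $P$ jumps by the mark at each point of $N$, $\mu>0$, $h\ge0$, and $\ell$ and $k$ take values in $\R^d$. The case $d=1$, $\ell=0$ is known as the ZHawkes process. The two feedbacks are measured by $n_H=\int h$ and $n_Z=\int|k|^2$. Our first aim is to decide when (\ref{model}) has a stationary version. To this end we associate with it the equation
\begin{equation}\label{homIntro}
v_t=\one_{[0,1]}(t)+\int_0^th(t-s)v_s\,ds+\Big|\int_0^tk(t-s)\sqrt{v_s}\,dB_s\Big|^2,
\end{equation}
where $B$ is a Brownian motion. For exponentially bounded, mildly regular kernels with $0<n_H<1$, we prove that
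\begin{equation}\label{critIntro}
\text{(\ref{model}) has a stationary version}\iff\limsup_{n\to\infty}\frac1n\log\int_n^{n+1}v_t\,dt<0\quad\text{a.s.}
\end{equation}

The question has the following history. In \cite{BDB}, the condition $n_H+n_Z<1$ was shown to be necessary for a stationary version with finite mean. Aubrun, Benzaquen and Bouchaud \cite{ABB} then observed that the mean need not be finite. From simulations and a formal diffusion limit they concluded that the process is always stationary when $n_H<1$, however large $n_Z$ may be, and they asked for a proof covering general kernels in the infinite mean regime. The conjecture was extended to several assets in \cite{ABB2}. Related non-rigorous results are in \cite{KS}, and scaling limits are derived in \cite{DJR}. The existence theorems of \cite{BM} and \cite{RV} require a rate function of at most linear growth and do not apply. Stationarity without moments has recently been studied for critical linear Hawkes processes \cite{Sor}, and shown to be undecidable for signed rectified ones \cite{BK}. We know of no published proof of either stationarity or its failure for (\ref{model}) when $0<n_H<1\le n_H+n_Z$.

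\smallskip
Our starting point is the method of Clinet \cite{Cli} for marked Hawkes processes with matrix-exponential kernels. There, the excitation left by past events is used as a Markovian state, a Lyapunov function is built from its integral over the future, and intervals without jumps bring the state close to zero. That work assumes a sub-linear intensity and sets quadratic processes aside. We keep these three ingredients, with the whole curve of future excitation as the state, as is done for Volterra equations in \cite{AE}. Since the mean may be infinite, the Lyapunov function is now a small power of the integrated excitation, and its drift is computed over a long time by comparison with (\ref{homIntro}).

Criterion (\ref{critIntro}) is a counterpart of the theorems of \cite{Nel} and \cite{BP} for GARCH models; see \cite{CP} for a non-linear version. The point process, however, is not a product of independent random matrices. It is homogeneous only asymptotically, and its state is infinite dimensional. Most of the work therefore goes into necessity, and in particular into the case of a zero exponent. We write (\ref{homIntro}) as a linear equation with infinitely many noises, in the spirit of the random coefficient form of ARCH models \cite{Tsay}. In this form the Hawkes memory acts as an independent Gaussian input, which no cancellation between signs can remove. This shows that a non-negative growth rate is shared by all non-zero initial conditions. A property of this kind was proved for the equation $dX_t=X_{t-1}dB_t$ in \cite{Sch}, by another method.

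\smallskip
Our second contribution is to settle the conjecture of \cite{ABB}. Fix $h$ and the shape of $k$. We show that the process is stationary with infinite mean when $n_H+n_Z$ is equal to or slightly larger than one, and that it has no stationary version when $n_Z$ is large. The latter also holds for power-law kernels. For exponential kernels we find the exact boundary. For instance, if $h$ and $k^2$ decay at the same rate, there is no stationary version as soon as $n_Hn_Z\ge\pi/2$.

\smallskip
Section \ref{secModel} describes the model and its Markovian representation. Section \ref{secCrit} states the criterion, and Section \ref{secAppl} applies it to the conjecture. Section \ref{secConcl} lists what remains open. All proofs are in the Appendix.

\section{Quadratic Hawkes processes: a Markovian framework}\label{secModel}

In this section we reduce the problem to the existence of an invariant probability for a Markov process. The result is Proposition \ref{propMarkov}.

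\subsection*{Notation and main assumptions}

Let $\rho$ be a compactly supported probability on $\R$ with mean $0$ and variance $1$. For a marked point process $\overline N(dt,d\xi)$ we put $dN_t=\overline N(dt,\R)$ and $dP_t=\int\xi\,\overline N(dt,d\xi)$. The kernels $h$ and $k$ are measurable and vanish on $(-\infty,0]$. We write $|\cdot|$ for Euclidean and Hilbert norms and $*$ for convolution on $\R_+$. The positive constants $c,C$ may change from line to line, and never depend on the initial condition.

\begin{definition}
A stationary version of (\ref{model}) is a marked point process on $\R\times\R$ whose law is invariant under time shifts, such that $N$ is a.s.\ finite on bounded sets, the sums in (\ref{model}) converge absolutely for a.e.\ $t$, and the compensator in the natural filtration is $\lambda_t\,dt\,\rho(d\xi)$.
\end{definition}

Unless stated otherwise, we work under the following conditions.
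\begin{description}
\item[{[K1]}] $h(t)+|k(t)|^2\le Ce^{-ct}$.
\item[{[K2]}] $n_H<1$, and $h$ is bounded away from zero on some interval $[t_0,t_1]$, $0<t_0<t_1$.
\item[{[K3]}] $0<n_Z<\infty$, and $\int_\R|k(t+\eps)-k(t)|^2dt\le C\eps^\alpha$ for some $\alpha\in(0,1]$ and all $\eps>0$.
\end{description}
Apart from $n_H<1$, these conditions are automatic for non-zero kernels of the matrix-exponential type used in \cite{Cli}, and for non-zero compactly supported kernels of bounded variation. Let $\psi=\sum_{j\ge1}h^{*j}$. We check in the Appendix that there are $a\in(0,1/3]$, $b>a$ and an integer $r_0\ge1$ such that
\begin{equation}\label{resolvent}
h(t)+|k(t)|^2+\psi(t)\le Ce^{-4at}\quad(t\ge0),\qquad \psi(t)\ge ce^{-bt}\quad(t\ge r_0).
\end{equation}
We also put $n(\theta)=\int e^{-\theta t}(h+|k|^2)(t)\,dt$ and fix $A\ge2$ with $n(A-2)\le1/2$.

\subsection*{The excitation process}

For a curve $x=(y,z):\R_+\to\R\times\R^d$, define
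\[
V(x)=\|x\|^2=\int_0^\infty e^{3au}|x(u)|^2du,\qquad m(x)=\int_0^\infty e^{-Au}|x(u)|^2du .
\]
Let $\HH=\{V<\infty\}$, a Hilbert space, and $\bE=\{x\in\HH:y\ge0\}$. For $x\in\bE$, let $\PP_x$ be the law of the marked point process on $(0,\infty)$ with mark law $\rho$ and intensity
\[
\lambda_t=\mu+y(t)^2+\int_0^th(t-s)dN_s+\Big|\ell+z(t)+\int_0^tk(t-s)dP_s\Big|^2 .
\]
The excitation process is
\begin{equation}\label{state}
X_t(u)=\Big(\Big[y(t+u)^2+\int_0^th(t+u-s)dN_s\Big]^{1/2},\ z(t+u)+\int_0^tk(t+u-s)dP_s\Big).
\end{equation}
Thus $V(X_t)$ is a weighted integral of the excitation still to come, and $m(X_t)$ measures the part of it which comes soon.

\begin{proposition}\label{propMarkov}
The following holds.
\begin{enumerate}
\item[(i)] Under $\PP_x$ there is no explosion, and $X$ is a Markov process on $\bE$. We denote its transition kernel by $Q^t$.
\item[(ii)] $d_{TV}(\PP_x,\PP_{x'})\le\|x-x'\|$ for all $x,x'\in\bE$.
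\item[(iii)] The stationary versions of (\ref{model}) are the two-sided extensions of the laws $\PP_\pi=\int\PP_x\,\pi(dx)$, where $\pi$ is an invariant probability of $(Q^t)$. For such $\pi$, we have $\pi(m\ge m_0)>0$ for every $m_0$.
\end{enumerate}
\end{proposition}

In general $X$ never forgets its initial condition exactly, so that the small sets of \cite{Cli} are not available. Point (ii) will take their place.

\section{The stationarity criterion}\label{secCrit}

The main result of this section is Theorem \ref{thmMain}. We first describe the process which governs large values of $X$.

\subsection*{The homogeneous equation and its Lyapunov exponent}

For $x=(y,z)\in\bE$, consider
\begin{equation}\label{hom}
v_t=y(t)^2+\int_0^th(t-s)v_s\,ds+|Z_t|^2,\qquad Z_t=z(t)+\int_0^tk(t-s)\sqrt{v_s}\,dB_s .
\end{equation}
This equation has a unique solution with $\E\int e^{-At}v_tdt<\infty$ (see the Appendix). It is (\ref{homIntro}) when $x=x_*:=(\one_{[0,1]},0)$. Define $\bar X_t$ by (\ref{state}), with $dN_s$ and $dP_s$ replaced by $v_sds$ and $\sqrt{v_s}dB_s$. Then $\bar X$ is a Markov process, whose kernel we denote by $\bar Q^t$. Multiplying $x$ by a positive constant multiplies $\bar X$ by the same constant.

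\begin{lemma}\label{lemGamma}
Let $\gamma_n=\sup_{V(x)=1}\E\log V(\bar X_n)$. Then $\gamma_n/n$ converges to $\gamma:=\inf_n\gamma_n/n\le A-1$. For every $\gamma'>\gamma$ there are $p\in(0,1/2]$ and $C$ such that
\begin{equation}\label{upperMoment}
\E V(\bar X_n)^p+\E\Big(\int_n^{n+1}v_tdt\Big)^p\le Ce^{p\gamma'n}V(x)^p,\qquad n\ge0,\ x\in\bE .
\end{equation}
\end{lemma}

Although $\gamma$ is defined through the worst initial condition, it is attained from all of them when it is non-negative.

\begin{proposition}\label{propLower}
Assume $\gamma\ge0$. For every $\eps>0$ there are $\delta>0$ and $C$ such that
\begin{equation}\label{lowerMoment}
\E\,m(\bar X_n)^{-\delta}\le Ce^{\delta(\eps-\gamma)n}m(x)^{-\delta},\qquad n\ge0,\ x\ne0 .
\end{equation}
Moreover $n^{-1}\log\int_n^{n+1}v_tdt\to\gamma$ a.s., for every $x\neq0$.
\end{proposition}

By these two results and the Borel--Cantelli lemma, $\gamma<0$ is equivalent to the right-hand side of (\ref{critIntro}). In particular, this condition depends on $h$ and $k$ only. The critical case needs finer information. Put $\cC_K=\{x\in\bE\setminus\{0\}:V(x)\le Km(x)\}$.

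\begin{lemma}\label{lemCritical}
Assume $\gamma=0$. There are a continuous function $F:\bE\setminus\{0\}\to\R$ and $\delta\in(0,1/5]$ with the following properties.
\begin{enumerate}
\item[(i)] $\bar Q^1F=F$, $\ \log m-C\le F\le\log V+C$, and $F(x')-F(x)\le C\big(V(x'-x)/m(x)\big)^\delta$.
\item[(ii)] For every $K$ there is an integer $T$ with $\inf_{x\in\cC_K}\PP[F(\bar X_T)\ge F(x)+2]>0$.
\item[(iii)] For every $p>0$ there is an integer $T$ with $\bar Q^Tm^p\ge3m^p$.
\end{enumerate}
\end{lemma}

\subsection*{Stationarity and geometric ergodicity}

The next lemma transfers these estimates to the point process. It matters that the error is controlled by $m$ rather than by $V$.

\begin{lemma}\label{lemCoupling}
Let $\eta=\alpha/64$. For all $T>0$ and $x\in\bE$, the two processes started from $x$ can be coupled so that
\[
\E\|X_T-\bar X_T\|+\E\Big|N_T^{1/2}-\Big(\int_0^Tv_tdt\Big)^{1/2}\Big|\le C_T(1+m(x))^{1/2-\eta}.
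\]
\end{lemma}

\begin{theorem}\label{thmMain}
Assume \textnormal{\textbf{[K1]--[K3]}}. Then (\ref{model}) has a stationary version if and only if $\gamma<0$. In that case its law is unique. Moreover, there are $p,c,C>0$ such that the invariant probability satisfies $\pi(V^p)<\infty$ and, for all $x\in\bE$ and $t\ge0$,
\begin{equation}\label{TV}
d_{TV}\big(\PP_x|_{(t,\infty)},\PP_\pi|_{(t,\infty)}\big)\le C(1+V(x)^p)e^{-ct},
\end{equation}
where $|_{(t,\infty)}$ denotes the law of the marked points after time $t$.
\end{theorem}

Integrating (\ref{TV}) against $\pi$ shows that the stationary version is geometrically $\beta$-mixing, even when its mean intensity is infinite. Note also that $\mu$, $\ell$ and $\rho$ have no influence on stationarity.

\section{Application to the infinite mean regime}\label{secAppl}

We now return to the conjecture of \cite{ABB}. We fix $h$ and write $k=\sqrt{n_Z}\,k^\circ$, where the shape $k^\circ$ is fixed and $\int|k^\circ|^2=1$.

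\begin{corollary}\label{corPhase}
Let $(h,k^\circ)$ satisfy \textnormal{\textbf{[K1]--[K3]}}. There are $1-n_H<n_-\le n_+<\infty$ such that:
\begin{enumerate}
\item[(i)] for $1-n_H\le n_Z<n_-$ there is a unique stationary version, and its mean intensity is infinite;
\item[(ii)] for $n_Z>n_+$ there is no stationary version.
\end{enumerate}
Point (ii) remains true without \textnormal{\textbf{[K1]}} if $h$ and $k^\circ$ are bounded and $\inf_{(0,T]}h>0$ for every $T$.
\end{corollary}

The last assertion covers power laws such as $h(t)=c(1+t)^{-1-\eps}$. For the kernels used in \cite{ABB}, the exponent can be computed by Khasminskii's projection method \cite{Kha}.

\begin{corollary}\label{corExp}
Let $d=1$, $h(t)=n_H\beta e^{-\beta t}$ and $k(t)=\sqrt{2\omega n_Z}\,e^{-\omega t}$, with $0<n_H<1$ and $\beta,\omega,n_Z>0$. Put
\[
\nu=\frac{\beta-2\omega}{4\omega n_Z},\qquad s=\frac{\beta n_H}{4\omega n_Z},\qquad I(\theta)=\int_\R(1+u^2)^\theta e^{-su^2}du .
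\]
A stationary version exists if and only if $n_HI(\nu)<I(\nu-1)$.
\end{corollary}

When $\beta=2\omega$ we have $\nu=0$, $n_HI(0)=\sqrt{2\pi n_Hn_Z}$ and $I(-1)<\pi$. Stationarity therefore fails if $n_Hn_Z\ge\pi/2$, for example for $n_H=1/2$ and $n_Z=4$. This is consistent with the simulation reported in \cite{ABB} for $(\beta,\omega,n_H,n_Z)=(1,0.1,0.2,1.5)$. There $\nu=4/3$ and $s=1/3$, and the log-convexity of $I$ gives $n_HI(\nu)/I(\nu-1)\le n_HI(2)/I(1)=0.86$. Those parameters lie inside the stationary region.

\section{Conclusion}\label{secConcl}

The stationarity of a quadratic Hawkes process is decided by a Lyapunov exponent. The resulting region is strictly larger than $\{n_H+n_Z<1\}$ and strictly smaller than the conjectured $\{n_H<1\}$.

Some questions are not answered here. Our lower bounds use the Hawkes component, so the case $h=0$ is excluded. For kernels with sub-exponential decay we prove that the conjecture fails, but we have no exact criterion. Finally, we do not know whether one can always take $n_-=n_+$ in Corollary \ref{corPhase}.

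\section{Appendix: Proofs and Technical Results}

\subsection{Proofs of Section \ref{secModel}}

\begin{proof}[Proof of (\ref{resolvent})]
For small $a$, the function $e^{4at}(h+|k|^2)$ is bounded and $\int e^{4at}h<1$. Summing the convolution powers gives the upper bound. Next, $h^{*j}$ is bounded away from zero on compact subsets of $(jt_0,jt_1)$. Hence $\psi$ is bounded away from zero on $[r_0,r_0+t_1]$ for some integer $r_0$. Choose $b>1/3$ with $\int_{t_0}^{t_1}e^{bs}h(s)ds\ge1$. Since $\psi\ge h*\psi$, the bound $\psi(t)\ge ce^{-bt}$ extends from $[r_0,t']$ to $[r_0,t'+t_0]$, with the same $c$, whenever $t'\ge r_0+t_1$. Note that $b$, $r_0$ and $c$ depend on $h$ only.
\end{proof}

\begin{lemma}\label{lemStat}
If $(Y_n)_{n\in\mathbb Z}$ is a stationary real sequence and $\E(Y_1-Y_0)^+<\infty$, then $\E(Y_1-Y_0)=0$ and $Y_n/n\to0$ a.s.\ as $|n|\to\infty$.
\end{lemma}

\begin{proof}
By the ergodic theorem, $Y_n/n$ converges a.s., in both directions, to the conditional expectation of $Y_1-Y_0$ given the invariant $\sigma$-field. By stationarity it tends to $0$ in probability.
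\end{proof}

\begin{proof}[Proof of Proposition \ref{propMarkov}]
(i) Construct the process jump by jump, and let $T_j$ be its $j$-th jump time. The function $e_j(t)=\E[\lambda_t\one_{\{t\le T_j\}}]$ is integrable. Since the marks are centered,
\[
e_j\le\mu+y^2+|\ell+z|^2+(h+|k|^2)*e_j .
\]
Gronwall's lemma bounds $\int_0^Te_j$ uniformly in $j$, which excludes explosion. Let $S_tx=x(t+\cdot)$, so that $V(S_tx)\le e^{-3at}V(x)$. From (\ref{state}) we obtain
\begin{equation}\label{basic}
\begin{gathered}
\E\int_0^T\lambda_tdt+\E\|X_T-S_Tx\|^2\le C_T\Big(1+\int_0^T|x|^2\Big),\\
\E V(X_T)\le e^{-3aT}V(x)+C_T\big(1+m(x)\big).
\end{gathered}
\end{equation}
After time $t$, the intensity is that of the process started from $X_t$. The compensator of a marked point process determines its law \cite{Jac}, and the Markov property follows.

(ii) We use the classical Hellinger computation for point processes (see \cite{JS}, Chapters IV and V). Evaluate the two intensities $\lambda,\lambda'$ on the same path. As $\sqrt{\lambda_t}$ is a Euclidean norm, $|\sqrt{\lambda_t}-\sqrt{\lambda'_t}|\le|x(t)-x'(t)|$. The process with intensity $\sqrt{\lambda\lambda'}\le(\lambda+\lambda')/2$ does not explode, by the argument of (i) applied to $\lambda+\lambda'$. Let $\E''$ be its expectation. On $[0,T]$, $\PP_x$ has the density $\prod_j\lambda_{T_j}\exp\int_0^T(1-\lambda_t)dt$ with respect to the marked unit Poisson process. The Hellinger affinity on $[0,T]$ is therefore
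\[
\E''\exp\Big(-\frac12\int_0^T\big(\sqrt{\lambda_t}-\sqrt{\lambda_t'}\big)^2dt\Big)\ge e^{-\|x-x'\|^2/2}.
\]
Hence $d_{TV}^2\le1-e^{-\|x-x'\|^2}$ on $[0,T]$, and we let $T\to\infty$.

(iii) Consider any stationary, locally finite $N$ whose intensity is at least $\int h(t-s)dN_s$. Let $\tau=(t_1-t_0)/2$ and $I_n=(0,\tau]+n(t_0+t_1)/2$. Given the past at time $\tau$, $N(I_1)$ dominates a Poisson variable with mean $cN(I_0)$. Thus $\E[(1+N(I_0))/(1+N(I_1))]<\infty$. Apply Lemma \ref{lemStat} to $-\log(1+N(I_n))$ and to finitely many translates. We get $\log(1+N((-n,0]))=o(n)$ a.s. Consequently the sums in
\[
X_t^\infty(u)=\Big(\Big[\int_{-\infty}^th(t+u-s)dN_s\Big]^{1/2},\int_{-\infty}^tk(t+u-s)dP_s\Big)
\]
converge absolutely and define an element of $\bE$.

For a stationary version, the conditional law of the future at time $t$ is $\PP_{X_t^\infty}$, so the law of $X_0^\infty$ is invariant. Conversely, an invariant $\pi$ gives a two-sided stationary pair $(X,\overline N)$ to which the above applies. As $S_{t-s}X_s\to0$ in probability when $s\to-\infty$, we have $X_t=X_t^\infty$, and the intensity is (\ref{model}). Finally $m(X_0^\infty)\ge cN((-t_0,0])$, which is unbounded because $\lambda\ge\mu$.
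\end{proof}

\subsection{Proofs of Section \ref{secCrit}}

For families of non-negative random variables, we write $Y\preceq Y'$ if there are $\delta>0$ and $C$, common to the whole family, such that $\E[(Y/Y')^\delta]\le C$, with $0/0=0$. Unless a parameter is said to be fixed, the constants are uniform in the initial conditions and in all time indices. We use the following rules.
\begin{itemize}
\item The relation is transitive and can be multiplied termwise, by H\"older's inequality.
\item If $Y_j\preceq Y'$ and $c>0$, then $\sum_{j\ge0}e^{-cj}Y_j\preceq Y'$, as $t^\delta$ is subadditive for $\delta\le1$.
\item $Y\preceq\E[Y|\cG]$ for any $\sigma$-field $\cG$, and $Y\preceq Y'$ implies $\E\log^+(Y/Y')\le C$.
\end{itemize}
For a weight $w\geq 0$ we put $\|\zeta\|_w^2=\int w|\zeta|^2$, and we write $\|\zeta\|_{[0,T]}$ when $w=\one_{[0,T]}$.

\subsubsection*{A linear representation}

Let $W$ be a cylindrical Brownian motion on $\cK=\R^{1+d}\oplus L^2(\R_+;\R^{1+d})$, with filtration $(\cF_t)$, and let $\cG_t=\sigma(W_u-W_t,\,u\ge t)$. For a locally square integrable curve $\zeta$ and a.e.\ $s$, put
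\[
\sigma_s\zeta=\big(\zeta(s),\ u\mapsto\sqrt{\psi(s-u)}\,\zeta(u)\big)\in\cK,\qquad\text{so that}\quad|\sigma_s\zeta|^2=|\zeta(s)|^2+\psi*|\zeta|^2(s).
\]
Let $\bk_s=(0,k(\cdot-s))$. Then $|\sigma_u\bk_s|^2=\kappa(u-s)$, where $\kappa=|k|^2+\psi*|k|^2$ vanishes on $(-\infty,0]$ and $\kappa(t)\le Ce^{-3at}$. For progressively measurable $\zeta$, let
\[
\cT_r\zeta=\int_r^\infty\bk_s\langle\sigma_s\zeta,dW_s\rangle .
\]
Since $n(A)\le1/2$, the It\^o isometry gives $\E m(\cT_r\zeta)\le\frac12\E m(\zeta)$. For $x\in\HH$, the equation $\zeta=x+\cT_r\zeta$ thus has the unique solution $\zeta^{r,x}=\sum_{j\ge0}\cT_r^jx$, which is linear in $x$. Stopping the integral at time $t$ defines an $\HH$-valued martingale $\zeta^{r,x}_t$. It coincides with $\zeta^{r,x}$ on $[0,t]$, and $\zeta^{r,x}=\zeta^{t,x'}$ for $x'=\zeta_t^{r,x}$. We abbreviate $\zeta=\zeta^{0,x}$.

Write $\zeta=(y,Z)$ and $v_t=|\sigma_t\zeta|^2$. Then $(v,Z)$ solves (\ref{hom}), for a Brownian motion with $\sqrt{v_t}dB_t=\langle\sigma_t\zeta,dW_t\rangle$. Since $\big||\sigma_s\zeta|-|\sigma_s\zeta'|\big|\le|\sigma_s(\zeta-\zeta')|$, the same contraction shows that (\ref{hom}) has a unique, strong solution. This gives uniqueness in law and the Markov property. We always use this realization, with the same $W$ for all initial conditions. We have $\bar X_t=\Xi_t\zeta_t$, where for $x'=(y',z')\in\HH$
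\[
\Xi_tx'(u)=\Big(\Big[y'(t+u)^2+\int_0^th(t+u-s)|\sigma_sx'|^2ds\Big]^{1/2},\ z'(t+u)\Big).
\]
The first coordinate is a seminorm of $x'$. Hence $\|\Xi_tx'-\Xi_tx''\|\le\|\Xi_t(x'-x'')\|\le C\|x'-x''\|$.

The bounds (\ref{basic}) hold for $(v,\bar X)$, without the terms $1$. As $\E v=|x|^2+(h+|k|^2)*\E v$, we also have
\begin{equation}\label{laplace}
\int_0^\infty e^{-\theta t}\,\E v_t\,dt=\frac1{1-n(\theta)}\int_0^\infty e^{-\theta t}|x(t)|^2dt\qquad\text{if }\theta\ge0,\ n(\theta)<1 .
\end{equation}
Define
\[
J_n=J_n(x)=\int_n^\infty e^{-A(t-n)}v_tdt,\qquad L_r=L_r(x)=\int_0^re^{-b(r-u)}|\zeta(u)|^2du .
\]
Taking $\theta=A-2$ and then $\theta=A$ in (\ref{laplace}), and using $V(\bk_s)\le Ce^{s}$, we get
\begin{equation}\label{meanJ}
\E V(\zeta_r)\le Ce^{(A-1)r}V(x),\qquad m(\bar X_n)\le\E[J_n|\cF_n]\le2m(\bar X_n).
\end{equation}
By (\ref{resolvent}), $v_t\ge ce^{-b(t-r)}L_r$ for $t\ge r+r_0$. Therefore, pathwise,
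\begin{equation}\label{pathwise}
L_n\le CJ_n,\qquad L_n\le Cm(\bar X_n),\qquad m(\zeta)\le C\sum_{r=1}^ne^{-Ar}L_r+e^{-An}J_n\le C_nJ_n .
\end{equation}

Finally, let $U^s=\zeta^{s,\bk_s}$ be the response to an impulse at time $s$. It is $\cG_s$-measurable and vanishes on $[0,s]$, and the law of $(U^{s+t}(u+t))_{s,u\ge0}$ does not depend on $t$. The term $\cT_r^jx$ is a multiple Wiener integral over $r<s_1<\dots<s_j$ with a deterministic square integrable kernel, so it can be iterated from either end. Integrating in $s_1$ last and summing over $j$ gives
\begin{equation}\label{backward}
\zeta^{r,x}=x+\int_r^\infty U^s\langle\sigma_sx,\bdW_s\rangle,
\end{equation}
where the integral is a backward It\^o integral for the family $(\cG_s)$.

\begin{lemma}\label{lemMart}
Let $(f_t)_{0\le t\le\tau}$, $\tau\le\infty$, be a continuous $L^2$-bounded martingale in a Hilbert space, whose scalar quadratic variation satisfies $\langle f\rangle_\tau\le C_1|f_\tau|^2$. Then $\E[|f_0|/|f_\tau|]\le2+4\sqrt{C_1}$.
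\end{lemma}

\begin{proof}
Condition on $f_0\neq0$ and let $t\ge2$. If $|f_\tau|\le|f_0|/t$, then $|f_\tau-f_0|\ge|f_0|/2$ and $\langle f\rangle_\tau\le C_1|f_0|^2/t^2$. Stop $f$ when its quadratic variation exceeds this bound. By Chebyshev's inequality, the event has probability at most $4C_1/t^2$. It remains to integrate in $t$.
\end{proof}

The lemma applies to $(\zeta_t)$ with the squared norm $m$, where $C_1=1$. It also applies with the norm $\|\cdot\|_{[0,T]}$, where $C_1=n_Z/(1-n_H)$. Hence
\begin{equation}\label{noCancel}
\E\Big[\Big(\frac{m(x)}{m(\zeta)}\Big)^{1/2}\Big]\le C,\qquad\E\Big[\frac{\|x\|_{[0,T]}}{\|\zeta\|_{[0,T]}}\Big]\le C,\qquad\E\Big[\Big(\frac{m(x)}{m(\bar X_n)}\Big)^{1/3}\Big]\le C_n .
\end{equation}
The third bound follows from the first, (\ref{pathwise}), (\ref{meanJ}) and H\"older's inequality. For $\theta\ge0$ put
\[
\Theta_{\theta,T}=\iint_{0<s<u<T}e^{-\theta(s+T-u)}|U^s(u)|^2\,ds\,du ,
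\]
and fix an integer $T_0$ with $\int_0^{T_0-1}|k|^2>0$. We apply Lemma \ref{lemMart} to $U^s$, $s\in[0,1]$, in the norm $\|\cdot\|_{[0,T_0]}$, and then Jensen's inequality in $s$. This gives
\begin{equation}\label{thetaNeg}
\E\,\Theta_{0,T_0}^{-1/2}\le C,\qquad\text{while}\quad\Theta_{\theta,T}\ge e^{-\theta T}\Theta_{0,T_0}\quad(T\ge T_0).
\end{equation}
If $k=\sqrt{n_Z}k^\circ$, this constant $C$ is uniform in $n_Z\ge1$.

The next two lemmas compare $\zeta$ with the impulse responses, from below and from above.

\begin{lemma}\label{lemGauss}
(i) A Gaussian vector $G$ in a Hilbert space, with any mean and covariance $\Sigma$, satisfies $\E|G|^{-1/2}\le C(\operatorname{tr}\Sigma)^{-1/4}$ with a universal $C$.

(ii) For $r\ge0$, there is a $\sigma$-field $\cH_r$ containing $\cF_r$ and $\sigma(U^s,s\ge r)$ given which $\zeta$ is Gaussian, with covariance at least $cL_r\int_{r+r_0}^\infty e^{-b(s-r-r_0)}U^s\otimes U^sds$. In particular, if $e^{Au}w(u)$ is bounded,
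\begin{equation}\label{gauss}
\E\big[\|\zeta\|_w^{-1/2}\big|\cH_r\big]\le\Big(c_0L_r\int_{r+r_0}^\infty e^{-b(s-r-r_0)}\|U^s\|_w^2ds\Big)^{-1/4},
\end{equation}
where $c_0>0$ depends on $h$ only.

(iii) There is a $\sigma$-field containing $\sigma(U^s,s\ge0)$ given which $\zeta$ is Gaussian, with mean $(y,0)+\zeta^{0,(0,z)}$ and covariance $\int_0^\infty(y^2+\psi*y^2)(s)\,U^s\otimes U^sds$.
\end{lemma}

\begin{proof}
(i) Diagonalizing $\Sigma$, we have $|G|^2/\operatorname{tr}\Sigma\ge\sum_ip_i(c_i+\xi_i)^2$, with $p_i\geq0$, $\sum p_i=1$ and standard normal $\xi_i$. We conclude by Jensen's inequality and $\E|c_i+\xi_i|^{-1/2}\le\E|\xi_i|^{-1/2}$.

(ii) Let $\cK_r=\R^{1+d}\oplus L^2([r,\infty);\R^{1+d})$, and let $\cH_r$ be generated by $\cF_r$ and the projection of $W$ on $\cK_r$. Write $\zeta=\zeta^{r,x'}+\zeta^{r,x''}$, with $x'=\zeta_r\one_{[0,r)}$ and $x''=\zeta_r\one_{[r,\infty)}$. The operator $\sigma_s$ maps curves vanishing on $[0,r)$ into $\cK_r$. By their series expansions, $\zeta^{r,x''}$ and $U^s$, $s\ge r$, are thus $\cH_r$-measurable. On the other hand, $\sigma_sx'$ is orthogonal to $\cK_r$ for $s\ge r$. Given $\cH_r$, the integral in (\ref{backward}) for $\zeta^{r,x'}$ is therefore a Wiener integral against an independent noise. Its covariance is $\int_r^\infty|\sigma_sx'|^2U^s\otimes U^sds$, and $|\sigma_sx'|^2\ge ce^{-b(s-r)}L_r$ for $s\ge r+r_0$.

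(iii) Argue in the same way with $x'=(y,0)$ and $x''=(0,z)$, conditioning on the components of $W$ attached to the last $d$ coordinates.
\end{proof}

\begin{lemma}\label{lemUpper}
Fix $C_2$. For $x\in\HH$, integers $r,T\ge0$ and weights $w(u)\le C_2\min(e^{a(u-T)},e^{A(T-u)})$, we have
\[
\|\zeta\|_w^2\preceq e^{(A-1)r}V(x)D_r,\qquad D_r=e^{a(r-T)}+\int_r^\infty e^{-a(s-r)}\|U^s\|_w^2ds .
\]
\end{lemma}

\begin{proof}
Put $q_s=\|U^s\|_w^2$, $\Gamma_j=\int_j^{j+1}q_sds$ and $\bar\Gamma_j=\E[\Gamma_j|\cG_{j+1}]$.

\textbf{Step 1:} We show that $\bar\Gamma_j\preceq\Gamma_j$. For $s,t\in[j,j+1]$, (\ref{backward}) gives
\[
f_t(s):=\E[U^s|\cG_t]=\bk_s+\int_t^\infty U^u\langle\sigma_u\bk_s,\bdW_u\rangle .
\]
As $t$ decreases from $j+1$ to $j$, $f_t$ is a martingale for the squared norm $|f|^2=\int_j^{j+1}\|f(s)\|_w^2ds$. Its final squared norm is $\Gamma_j$, and its quadratic variation is $\int_j^{j+1}q_u\int_j^u\kappa(u-s)ds\,du\le C\Gamma_j$. Lemma \ref{lemMart} yields $|f_{j+1}|^2\preceq\Gamma_j$. Moreover
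\[
\E[q_s|\cG_{j+1}]=\|f_{j+1}(s)\|_w^2+\int_s^{j+1}\kappa(u-s)\E[q_u|\cG_{j+1}]du,
\]
so that $\bar\Gamma_j\le C|f_{j+1}|^2$ by Gronwall's lemma.

\textbf{Step 2:} Let $\bar D_i=e^{a(i-T)}+\sum_{j\ge i}e^{-2a(j-i)}\bar\Gamma_j$. It is $\cG_{i+1}$-measurable, and $\bar D_i\le e^{2a(i-r)}\bar D_r$ for $i\ge r$. Step 1 and $\Gamma_j\le e^{a(j+1-r)}D_r$ give $\bar D_r\preceq D_r$. Let $\Delta_j(x)$ be the part of the integral (\ref{backward}) over $[j,j+1]$. For $s\in[i,i+1]$ and $j\ge i$,
\[
\E[\|\Delta_j(\bk_s)\|_w^2|\cG_{j+1}]\le Ce^{-3a(j-i)}\bar\Gamma_j .
\]
Since $\bar D_i\ge e^{-2a(j-i)}\bar\Gamma_j$, we get $\E[\|\Delta_j(\bk_s)\|_w^2/\bar D_i]\le Ce^{-a(j-i)}$. Also $\|\bk_s\|_w^2\le Ce^{a(i-T)}$. By Minkowski's inequality, $\E[q_s/\bar D_i]\le C$. Then, for $i\ge r$,
\[
\E\frac{\|\Delta_i(x)\|_w^2}{\bar D_r}\le e^{2a(i-r)}\int_i^{i+1}|\sigma_sx|^2\,\E\frac{q_s}{\bar D_i}\,ds\le Ce^{2a(i-r)-3ai}V(x).
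\]
As $\|x\|_w^2\le Ce^{-aT}V(x)$, a second use of Minkowski's inequality gives $\E[\|\zeta^{r,x}\|_w^2/\bar D_r]\le CV(x)$. We apply this with $x$ replaced by $\zeta_r$, which is independent of $\cG_r$, and conclude by (\ref{meanJ}).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemGamma}]
Fix $n$. We have $V(x)\le C_n\big(m(x)+V(\bar X_n)+\|\bar X_n-S_nx\|^2\big)$. With (\ref{basic}) and (\ref{noCancel}), this gives $V(x)\preceq V(\bar X_n)\preceq V(x)$. Hence $|\log V(\bar X_n)|$ has an exponential moment, uniformly on $\{V(x)=1\}$. By homogeneity and the Markov property, $(\gamma_n)$ is subadditive, so $\gamma_n/n$ tends to its infimum. The bound $\gamma\le A-1$ follows from (\ref{meanJ}). If $\gamma_n<\gamma'n$, then on $\{V(x)=1\}$
\[
\E V(\bar X_n)^p\le1+p\gamma_n+C_np^2\le e^{p\gamma'n}
\]
for small $p$. Iterating, and using (\ref{basic}) and Jensen's inequality on the remaining time interval, we get (\ref{upperMoment}).
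\end{proof}

\begin{proof}[Proof of Proposition \ref{propLower}]
All times $r,n,T$ are integers.

\textbf{Step 1:} We show that $\E\log\Theta_{a,T}\ge\gamma T-C$ for $T\ge T_0$. By the Markov property, (\ref{basic}) and (\ref{noCancel}), for $n<T$,
\[
\|\bar X_{n+1}-S_1\bar X_n\|^2\preceq\int_n^{n+1}v_tdt\le Ce^{a(T-n)}\int_0^Te^{-a(T-u)}|\zeta(u)|^2du .
\]
Since $\bar X_T=S_Tx+\sum_{n<T}S_{T-n-1}(\bar X_{n+1}-S_1\bar X_n)$, it follows that
\begin{equation}\label{Vlocal}
V(\bar X_T)\preceq e^{-aT}V(x)+\int_0^Te^{-a(T-u)}|\zeta(u)|^2du .
\end{equation}
By Lemma \ref{lemUpper} with $r=0$, and (\ref{thetaNeg}), the right-hand side is $\preceq V(x)(e^{-aT}+\Theta_{a,T})\preceq V(x)\Theta_{a,T}$. Thus $\gamma T\le\gamma_T\le\E\log\Theta_{a,T}+C$.

\textbf{Step 2:} We show that $\liminf T^{-1}\E\log\Theta_{b,T}\ge\gamma$. The variable $\Theta_{0,T}$ is a sum of $T$ terms, each stochastically smaller than $Y=\int_{r_0+1}^{r_0+2}\|U^s\|^2_{[0,T+r_0+1]}ds$. Use (\ref{gauss}) with $x=x_*$ and $r=1$, for which $L_1\ge e^{-b}$. By the conditional Jensen inequality and (\ref{upperMoment}), for every $\eps>0$ there is $p>0$ with
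\[
\E Y^p\le C\,\E\|\zeta\|_{[0,T+r_0+1]}^{2p}\le Ce^{p(\gamma+\eps)T}.
\]
Here we used $\gamma\ge0$. Hence $\limsup T^{-1}\E\log\Theta_{0,T}\le\gamma$. H\"older's inequality gives $\Theta_{a,T}\le\Theta_{0,T}^{1-a/b}\Theta_{b,T}^{a/b}$, and the claim follows from Step 1.

\textbf{Step 3:} Let $T'=T+r_0$, and apply (\ref{gauss}) with the weight for which $\|\zeta\|_w^2=L_{r+T'}$. The integral there is a copy of $\Theta_{b,T}$ independent of $\cF_r$. Thus, for $\delta\le1/4$, and whatever the value of $\gamma$,
\begin{equation}\label{oneStep}
\E[(L_r/L_{r+T'})^\delta|\cF_r]\le\E(c_0\Theta_{b,T})^{-\delta}.
\end{equation}
Fix $\eps>0$. By Step 2 we can choose $T\geq T_0$ with $\E\log(c_0\Theta_{b,T})>(\gamma-\eps)T'$. By (\ref{thetaNeg}), the right-hand side of (\ref{oneStep}) is then at most $e^{\delta(\eps-\gamma)T'}$ for small $\delta$. Iterating, and using $L_{r+t}\ge e^{-bt}L_r$, we get
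\begin{equation}\label{growthL}
L_r\preceq e^{(\eps-\gamma)(n-r)}L_n,\qquad r\le n .
\end{equation}
Since $\gamma\le A-1$, (\ref{noCancel}), (\ref{pathwise}) and (\ref{meanJ}) now give
\begin{equation}\label{growthJ}
m(x)\preceq m(\zeta)\preceq e^{(\eps-\gamma)n}J_n\preceq e^{(\eps-\gamma)n}m(\bar X_n),
\end{equation}
which is (\ref{lowerMoment}). If $x\ne0$, then $L_r>0$ a.s.\ for some $r$, by (\ref{noCancel}). As $\int_n^{n+1}v_tdt\ge cL_{n-r_0}$, the almost sure limit follows from (\ref{growthL}), (\ref{upperMoment}) and the Borel--Cantelli lemma.
\end{proof}

By (\ref{basic}) and its analogue for $\bar X$, we can fix $K_0$ such that, with $\cC=\cC_{K_0}$,
\begin{equation}\label{offC}
\bar Q^1V\le e^{-2a}V\quad\text{and}\quad Q^1V\le e^{-2a}V+C\qquad\text{outside }\cC .
\end{equation}

\begin{proof}[Proof of Lemma \ref{lemCritical}]
\textbf{Step 1:} We show that, uniformly in $n$, $x\in\bE$ and $x'\in\HH$,
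\begin{equation}\label{ratio}
m(x)J_n(x')\preceq V(x')J_n(x).
\end{equation}
We have $J_n=\|\zeta\|_w^2$, where
\[
w(u)=e^{A(n-u)}\one_{\{u\ge n\}}+\int_n^\infty e^{A(n-t)}\psi(t-u)dt .
\]
This weight is admissible in Lemma \ref{lemUpper} with $T=n$, and we keep the notation $D_r,\Gamma_j$ used there. For $j\ge r$, (\ref{growthL}) and (\ref{gauss}) give
\[
L_r(x)\Gamma_{j+r_0}\preceq e^{a(j-r)/2}L_j(x)\Gamma_{j+r_0}\preceq e^{a(j-r)/2}J_n(x).
\]
For $r\le n$ we also have $L_r(x)e^{a(r-n)}\preceq L_n(x)\le CJ_n(x)$. Summing, $L_r(x)D_{r+r_0}\preceq J_n(x)$. Lemma \ref{lemUpper} then yields
\[
L_r(x)J_n(x')\preceq e^{(A-1)r}V(x')J_n(x),\qquad r\le n .
\]
Moreover $e^{-An}J_n(x')\le J_0(x')\preceq V(x')$. Multiply the third inequality of (\ref{pathwise}) by $J_n(x')$ and use $m(x)\preceq m(\zeta)$. This proves (\ref{ratio}).

\textbf{Step 2:} We prove (i). Let $F_n(x)=\E\log J_n(x)-\E\log J_n(x_*)$. By (\ref{ratio}), $\log m-C\le F_n\le\log V+C$. As $J_n^{1/2}$ is a seminorm in $x$, we have for small $\delta$
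\[
F_n(x')-F_n(x)\le2\E\log\Big(1+\sqrt{J_n(x'-x)/J_n(x)}\Big)\le C\big(V(x'-x)/m(x)\big)^\delta .
\]
The Markov property gives $\bar Q^1F_n=F_{n+1}+\E\log J_{n+1}(x_*)-\E\log J_n(x_*)$. Also $\E\log J_n(x_*)=o(n)$, by (\ref{growthJ}) and Lemma \ref{lemGamma}. The Ces\`aro means of $(F_n)$ are pointwise bounded and equicontinuous on the separable space $\bE\setminus\{0\}$. A subsequence thus converges pointwise to some $F$, which satisfies the same bounds. Dominated convergence gives $\bar Q^1F=F$.

\textbf{Step 3:} We prove (ii). Choose an integer $r$ with $Ke^{-Ar}\le1/2$. For $x\in\cC_K$ we have $\int_0^r|x|^2\ge m(x)/2\ge V(x)/(2K)$. By (\ref{noCancel}), $L_r\ge cV(x)$ with probability at least $1/2$. Let $T=r+r_0+T_0$ and $\phi(\zeta)=\int_0^T\bk_{r+r_0}\cdot\zeta$. By Lemma \ref{lemGauss}(ii), $\phi(\zeta)$ is Gaussian given $\cH_r$, with variance at least $cL_rY$, where $Y=\int_{r+r_0}^T\phi(U^s)^2ds$. The variable $Y$ is independent of $L_r$ and does not depend on $x$. It is not a.s.\ zero, because $\E\phi(U^s)=\phi(\bk_s)$ is positive for $s$ near $r+r_0$. Finally $\phi(\zeta)^2\le CL_T\le Cm(\bar X_T)$. Hence, for every $R$,
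\[
\inf_{x\in\cC_K}\PP[m(\bar X_T)\ge RV(x)]>0 .
\]
The bounds in (i) now give (ii).

\textbf{Step 4:} We prove (iii). Start from $x_*$ and suppose that $\sup_n\E\log^+V(\bar X_n)<\infty$. The martingale $F(\bar X_n)$ then has a finite limit a.s. By (ii) and the conditional Borel--Cantelli lemma, applied along each residue class modulo $T$, the chain $(\bar X_n)$ visits $\cC$ finitely often. Then (\ref{offC}) forces $V(\bar X_n)\to0$, so that $F(\bar X_n)\to-\infty$. This contradiction shows that $\sup_n\E\log^+V(\bar X_n)=\infty$.

Indicate the initial condition by a superscript. By (\ref{Vlocal}), (\ref{growthL}), (\ref{pathwise}) and (\ref{ratio}), for $x\ne0$,
\[
V(\bar X_n^{x_*})\preceq\sum_{j=1}^ne^{-a(n-j)}L_j(x_*)\preceq J_n(x_*)\preceq\frac{J_n(x)}{m(x)}\preceq\frac{m(\bar X_n^x)}{m(x)} .
\]
Thus $\sup_n\inf_x\E\log^+(m(\bar X_n^x)/m(x))=\infty$, and we conclude with $t^p\ge p\log^+t$.
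\end{proof}

\begin{proof}[Proof of Lemma \ref{lemCoupling}]
We use Lindeberg's replacement method. Constants may depend on $T$. Put $\varrho=(1+m(x))^{1/2}$ and $\chi_t=x+\int_0^t\bk_sdP_s$, an $\HH$-valued martingale. Write $\chi=\chi_T=(y,Z')$ and $d\tilde N=dN-\lambda dt$.

\textbf{Step 1:} We reduce the problem to $\chi$. On $[0,T]$ we have $\lambda=|\chi|^2+h*\lambda+R^0$, where
\[
R_t^0=\mu+|\ell|^2+2\ell\cdot Z'_t+\int_0^th(t-s)d\tilde N_s .
\]
With $R=R^0+\psi*R^0$, the Cauchy--Schwarz inequality and (\ref{basic}) give
\begin{equation}\label{remainder}
\lambda_t=|\sigma_t\chi|^2+R_t,\qquad\E\int_0^T|R_t|dt\le C\varrho .
\end{equation}
The curves $X_T$ and $\Xi_T\chi$ have the same last $d$ coordinates. The squares of their first coordinates differ at $u$ by $\int_0^Th(T+u-s)(d\tilde N_s+R_sds)$, whose $L^1$ norm is at most $Ce^{-4au}\varrho$. Using $(\sqrt s-\sqrt t)^2\le|s-t|$, we get
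\[
\E\|X_T-\Xi_T\chi\|^2+\E\Big|N_T^{1/2}-\Big(\int_0^T|\sigma_t\chi|^2dt\Big)^{1/2}\Big|^2\le C\varrho .
\]
Both functionals of $\chi$ above are Lipschitz on $\HH$. By Kantorovich duality, it is therefore enough to prove that
\begin{equation}\label{W1}
|\E G(\chi)-\E G(\zeta_T)|\le C\varrho^{1-2\eta}\qquad\text{for all 1-Lipschitz }G:\HH\to\R .
\end{equation}

\textbf{Step 2:} We bound third moments. For $t<t'\le T$ and $x'\in\HH$, let $Y=\int_t^{t'}|\sigma_s\zeta^{t,x'}|^2ds$ and $Y_0=\int_t^{t'}|\sigma_sx'|^2ds$. Then $Y\le2Y_0+C\|\zeta^{t,x'}-x'\|_{[0,t']}^2$. As $k$ is bounded, the Burkholder--Davis--Gundy inequality gives
\[
\E Y^{3/2}\le CY_0^{3/2}+C(t'-t)^{3/2}\,\E Y^{3/2}.
\]
After localization, we deduce for small $t'-t$ that
\begin{equation}\label{third}
\E\|\zeta_{t'}^{t,x'}-x'\|^3\le C\,\E Y^{3/2}\le CY_0^{3/2}.
\end{equation}
By iteration, $\E\|\zeta_T^{t,x'}\|^3\le C\|x'\|^3$. For the point process, Kunita's inequality gives
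\begin{equation}\label{kunita}
\E\|\chi_{t'}-\chi_t\|^3\le C\,\E\Big(\int_t^{t'}\lambda_sds\Big)^{3/2}+C\,\E\int_t^{t'}\lambda_sds .
\end{equation}
The same absorption argument, with Kunita's inequality and (\ref{basic}), shows that $\E(\int_0^T\lambda_sds)^{3/2}$ and $\E\|\chi\|^3$ are finite.

\textbf{Step 3:} Let $G$ be Lipschitz and $C^3$, with second and third derivatives bounded by $G_2$ and $G_3$. We show that
\begin{equation}\label{smooth}
|\E G(\chi)-\E G(\zeta_T)|\le C(G_2\varrho+G_3\varrho^2).
\end{equation}
Put $G^t(x')=\E G(\zeta_T^{t,x'})$. By linearity in $x'$ and Step 2,
\[
G^t(x'+e)=G^t(x')+\mathsf a(e)+\tfrac12\mathsf b(e,e)+O(G_3\|e\|^3),
\]
with a bounded linear form $\mathsf a$ and a bilinear form $\mathsf b$ of norm at most $CG_2$. Take $W$ independent of $\overline N$, and a fine partition $(s_i)$ of $[0,T]$. Then
\[
\E G(\chi)-\E G(\zeta_T)=\sum_i\E\big[G^{s_{i+1}}(\chi_{s_{i+1}})-G^{s_{i+1}}(\zeta^{(i)}_{s_{i+1}})\big],\qquad\zeta^{(i)}=\zeta^{s_i,\chi_{s_i}} .
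\]
Expand both terms at $\chi_{s_i}$, and let $\E_i$ be the conditional expectation at time $s_i$. The first order terms have conditional mean zero. The conditional means of the second order terms differ by $\frac12\int_{s_i}^{s_{i+1}}\mathsf b(\bk_s,\bk_s)g(s)ds$, where $g(s)=\E_i\lambda_s-\E_i|\sigma_s\zeta^{(i)}|^2$. By (\ref{remainder}) and the isometry formula,
\[
g(s)=\E_iR_s+\int_{s_i}^s\kappa(s-u)g(u)du .
\]
By Gronwall's lemma and (\ref{remainder}), these terms contribute at most $CG_2\varrho$ in total. For the remainders we use (\ref{third}), (\ref{kunita}) and $|\sigma_s\chi_{s_i}|^2\le\E_i|\sigma_s\chi|^2$. They contribute at most
\[
CG_3\Big[\varrho^2+\E\sum_i\Big(\int_{s_i}^{s_{i+1}}(\lambda_s+|\sigma_s\chi|^2)ds\Big)^{3/2}\Big].
\]
The expectation vanishes with the mesh, by dominated convergence. This proves (\ref{smooth}).

\textbf{Step 4:} We prove (\ref{W1}). Split the integral defining $\|\bk_s-\bk_{s'}\|^2$ at a point $u$. By \textbf{[K3]} and (\ref{resolvent}), it is at most $C(e^{3au}|s-s'|^\alpha+e^{-au})$, hence at most $C|s-s'|^{\alpha/4}$ for $s,s'\le T$. Let $\Pi$ be the orthogonal projection on the span of $\bk_{iT/j}$, $1\le i\le j$. Then
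\[
\E\|(1-\Pi)(\chi-x)\|+\E\|(1-\Pi)(\zeta_T-x)\|\le Cj^{-\alpha/8}\varrho .
\]
Let $\xi$ be a standard Gaussian vector in the range of $\Pi$. If $G$ is 1-Lipschitz, then the function $x'\mapsto\E G(x+\Pi(x'-x)+\eps\xi)$ has $G_2\le C/\eps$ and $G_3\le C/\eps^2$, with $C$ independent of $j$. By (\ref{smooth}), the left-hand side of (\ref{W1}) is at most
\[
C\big(j^{-\alpha/8}\varrho+\eps\sqrt j+\varrho/\eps+\varrho^2/\eps^2\big).
\]
We conclude by taking $\eps=\varrho^{3/4}$ and $j=\lceil\varrho^{1/4}\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}]
\textbf{Step 1:} Assume $\gamma<0$. By (\ref{upperMoment}), $\bar Q^TV^p\le V^p/8$ for some $T$ and $p\le1/2$. Lemma \ref{lemCoupling} gives $Q^TV^p\le V^p/8+C(1+V)^{p(1-2\eta)}$. Hence there is $K>0$ such that
\begin{equation}\label{drift}
Q^TV^p\le V^p/4+K,
\end{equation}
and such that this remains true when $T$ is replaced by any of its multiples.

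We now follow the proof of the weak Harris theorem of \cite{HMS}. Let $\mathsf d(x,x')=1\wedge4\|x-x'\|$ and $\mathsf s=V(x)^p+V(x')^p$. If the processes started from $x$ and $x'$ have the same marked points in $(0,T]$, then $\|X_T-X'_T\|\le e^{-3aT/2}\|x-x'\|$. For a large enough multiple $T$, we thus have the following couplings.
\begin{itemize}
\item If $\mathsf d(x,x')<1$, a maximal coupling and Proposition \ref{propMarkov}(ii) give
\[
\E\,\mathsf d(X_T,X_T')\le(1/4+e^{-3aT/2})\,\mathsf d(x,x')\le\mathsf d(x,x')/2 .
\]
\item If $\mathsf d(x,x')=1$ and $\mathsf s\le8K$, then with probability bounded below, two independent copies have no point in $(0,T]$. Hence $\E\,\mathsf d(X_T,X'_T)\le1-c$.
\item If $\mathsf d(x,x')=1$ and $\mathsf s>8K$, any coupling has $\E[V(X_T)^p+V(X'_T)^p]\le\mathsf s/2$.
\end{itemize}
Let $\tilde{\mathsf d}=(\mathsf d\cdot(1+\theta\mathsf s))^{1/2}$. By the Cauchy--Schwarz inequality and (\ref{drift}), the square of the ratio $\E\,\tilde{\mathsf d}(X_T,X'_T)/\tilde{\mathsf d}(x,x')$ is at most, in these three cases,
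\[
\frac{1+2\theta K}2,\qquad(1-c)(1+2\theta K),\qquad\frac{1+4\theta K}{1+8\theta K}.
\]
For small $\theta>0$ all three numbers are less than one.

Let $\mathcal W$ be the Wasserstein distance associated with $\mathsf d$, which is complete. Iterating optimal couplings for $\tilde{\mathsf d}\ge\mathsf d$, we see that $Q^{nT}(0,\cdot)$ is a Cauchy sequence for $\mathcal W$, and that its limit $\pi$ satisfies
\[
\mathcal W(Q^{nT}(x,\cdot),\pi)\le C(1+V(x)^p)e^{-cn}.
\]
As $Q^T$ does not expand $\mathcal W$, $\pi$ is invariant for $Q^T$, and by the last display it is the only such probability. Since $\pi Q^t$ is also invariant for $Q^T$, we get $\pi Q^t=\pi$ for all $t$. The bound $\pi(V^p)<\infty$ follows from (\ref{drift}). Proposition \ref{propMarkov}(ii) and (iii) then give (\ref{TV}), existence and uniqueness.

\textbf{Step 2:} From now on we assume that $\gamma\ge0$ and that an invariant probability $\pi$ exists, and we look for a contradiction. For an integer $T$, use the coupling of Lemma \ref{lemCoupling} and put $\Upsilon=\|X_T-\bar X_T\|^2/m(\bar X_T)$ and $\eta'=2\eta/5$. By (\ref{noCancel}) and H\"older's inequality,
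\begin{equation}\label{relErr}
\E\Upsilon^{1/5}\le C_Tm(x)^{-\eta'}\ \text{ if }m(x)\ge1,\qquad m(X_T)\ge m(\bar X_T)/4\ \text{ on }\{\Upsilon\le1/4\}.
\end{equation}
Fix $\eps>0$. By (\ref{lowerMoment}) we can choose $\delta<\eta'$ and $T$ such that $4^\delta\bar Q^Tm^{-\delta}\le\frac12e^{\delta(2\eps-\gamma)T}m^{-\delta}$. Let $f=(m\vee m_0)^{-\delta}$. For $m_0\ge1$ large enough, (\ref{relErr}) gives
\begin{equation}\label{lowDrift}
Q^Tf\le e^{\delta(2\eps-\gamma)T}f\ \text{ on }\{m\ge m_0\},\qquad Q^Tf\le f\ \text{ on }\{m<m_0\}.
\end{equation}
If $\gamma>0$, take $2\eps<\gamma$. Then $\pi(Q^Tf)=\pi(f)$ forces $\pi(m\ge m_0)=0$, contrary to Proposition \ref{propMarkov}(iii). It remains to treat $\gamma=0$.

\textbf{Step 3:} We show that $\Psi=(1+V)/(1+m)$ satisfies $\pi(\Psi^p)<\infty$ for small $p>0$. Let $X$ be two-sided and stationary, and take $2\eps=a$ in (\ref{lowDrift}). Then $\E[f(X_0)/f(X_{-jT})]\le e^{\delta ajT}$. Put $e_j=X_{-(j-1)T}-S_TX_{-jT}$. With (\ref{basic}), we get
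\[
\|e_j\|^2\preceq1+m(X_{-jT})\preceq e^{ajT}(1+m(X_0)).
\]
Since $\|X_0\|\le\sum_{j\ge1}e^{-3a(j-1)T/2}\|e_j\|$, it follows that $V(X_0)\preceq1+m(X_0)$.

\textbf{Step 4:} We show that $\pi(V^q)<\infty$ for some $q>0$. Now let $T$ be given by Lemma \ref{lemCritical}(ii) for $\cC$. For $l\ge0$, let $f_l=(F-l)^+$, with $f_l(0)=0$. By Jensen's inequality and Lemma \ref{lemCritical},
\begin{equation}\label{gain}
\bar Q^Tf_l-f_l\ge c\,\one_{\cC\cap\{l-1<F\le l\}} .
\end{equation}
We claim that, for small $p>0$ and uniformly in $l$,
\begin{equation}\label{loss}
\bar Q^Tf_l-Q^Tf_l\le Ce^{-pl/2}\Psi^p .
\end{equation}
Indeed $f_l\le Ce^{-pl}V^p$, so the left-hand side is at most $Ce^{-pl}V^p$. This is enough where $m\le1$. Where $m\ge1$, we use the H\"older bound on $F$ when $\Upsilon\le1/4$, and the Cauchy--Schwarz inequality otherwise. With the $\delta$ of Lemma \ref{lemCritical}, (\ref{relErr}) bounds the left-hand side by
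\[
C\,\E\Upsilon^\delta+C\,\PP[\Upsilon>1/4]^{1/2}V^p\le Cm^{-5\delta\eta'}+Cm^{-\eta'/2}V^p\le CV^pm^{-2p}
\]
for small $p$. The geometric mean of the two bounds gives (\ref{loss}).

In the stationary regime,
\[
f_l(X_T)-f_l(X_0)\le C+\log^+\frac{1+V(X_T)}{1+V(X_0)}+\log\Psi(X_0),
\]
and the right-hand side is integrable by (\ref{basic}) and Step 3. Lemma \ref{lemStat} gives $\pi(Q^Tf_l-f_l)=0$. From (\ref{gain}) and (\ref{loss}) we deduce
\[
\pi(\cC\cap\{l-1<F\le l\})\le Ce^{-pl/2}.
\]
Since $V\le Ce^F$ on $\cC$, we get $\pi(V^q\one_\cC)<\infty$ for $q=p/4$. By (\ref{offC}) and (\ref{basic}), $Q^1V^q\le e^{-2aq}V^q+g$, where $g=C(1+V^q\one_\cC)$ is $\pi$-integrable. Hence, for all $R$ and $n$,
\[
\pi(V^q\wedge R)\le\pi\big((e^{-2aqn}V^q)\wedge R\big)+\frac{\pi(g)}{1-e^{-2aq}} .
\]
Letting $n\to\infty$ and then $R\to\infty$ proves the claim.

\textbf{Step 5:} Finally, take $T$ from Lemma \ref{lemCritical}(iii) for the exponent $q\le1/2$. By Lemma \ref{lemCoupling},
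\[
Q^Tm^q\ge3m^q-C(1+m)^{q(1-2\eta)}\ge2m^q\qquad\text{on }\{m\ge m_1\},
\]
for $m_1$ large. The function $\varphi=(m^q-m_1^q)^+$ thus satisfies $Q^T\varphi\ge\varphi+m^q\one_{\{m\ge m_1\}}$, and it is $\pi$-integrable by Step 4. Therefore $\pi(m\ge m_1)=0$, which contradicts Proposition \ref{propMarkov}(iii).
\end{proof}

\subsection{Proofs of Section \ref{secAppl}}

\begin{proof}[Proof of Corollary \ref{corPhase}]
The numbers $a,b,r_0,c_0$ and $T_0$ do not depend on $n_Z$.

\textbf{Step 1:} We prove (i). If $n_H+n_Z=1$, then $n(\theta)<1$ for all $\theta>0$. By (\ref{laplace}) and (\ref{meanJ}), $\E m(\bar X_n)$ grows at most sub-exponentially. This excludes $\gamma>0$, by (\ref{lowerMoment}), and $\gamma=0$, by Lemma \ref{lemCritical}(iii) with $p=1$. So $\gamma<0$, and
\[
\sup_{V(x)=1}\E V(\bar X_T)^p<1
\]
for some $T$ and $p\le1/2$. Replacing $k$ by $\theta k$ changes $\zeta$ into $\sum_j\theta^j\cT_0^jx$ and leaves $\Xi_T$ unchanged. Hence $\bar X_T$ is continuous in $L^2$ at $\theta=1$, uniformly on $\{V(x)=1\}$. The last inequality thus persists for $\theta$ near $1$, and gives $\gamma<0$ by Jensen's inequality. Theorem \ref{thmMain} applies. As noted in \cite{BDB}, a finite mean $\bar\lambda$ would satisfy $\bar\lambda=\mu+|\ell|^2+(n_H+n_Z)\bar\lambda$, which is impossible when $n_H+n_Z\ge1$.

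\textbf{Step 2:} Let $T=T_0$. We show that $\Theta_{0,T}\to\infty$ in probability as $n_Z\to\infty$. Start from $x_*$. By Lemma \ref{lemGauss}(iii), the conditional mean of $\|Z\|^2_{[0,T]}$ given $(U^s)$ is at most $\Theta_{0,T}/(1-n_H)$. It is thus enough to prove that $\|Z\|_{[0,T]}\to\infty$ in probability.

Write $\int_0^t\sqrt{v_s}dB_s=B'(\tau_t)$, with a Brownian motion $B'$ and $\tau_t=\int_0^tv_sds$. The stochastic Fubini theorem gives
\[
\int_0^tZ_sds=\sqrt{n_Z}\;k^\circ*(B'\circ\tau)(t).
\]
Fix $R$. Let $\mathcal S$ be the set of non-decreasing functions $\tau':[0,T]\to[0,(1+R)/(1-n_H)]$ such that $\tau'_t-t$ is non-decreasing on $[0,1]$. On the event $\{\|Z\|^2_{[0,T]}\le R\}$ we have $\tau\in\mathcal S$, and so
\[
\Phi(B'):=\inf_{\tau'\in\mathcal S}\ \sup_{t\le T}\big|k^\circ*(B'\circ\tau')(t)\big|\le\sqrt{RT/n_Z}.
\]
The law of $\Phi(B')$ does not depend on $n_Z$, so it suffices to show that $\Phi(B')>0$ a.s. If $\Phi(B')=0$, Helly's selection theorem and dominated convergence give $\tau'\in\mathcal S$ with $k^\circ*(B'\circ\tau')=0$ on $[0,T]$. Titchmarsh's convolution theorem states that if two integrable functions have a convolution which vanishes on $[0,T]$, then they vanish a.e.\ on intervals $[0,t']$ and $[0,t'']$ with $t'+t''\ge T$. By the choice of $T_0$, $B'\circ\tau'=0$ a.e.\ on $[0,1]$. Since $\tau'$ does not decrease distances on $[0,1]$, the zero set of $B'$ then has positive Lebesgue measure. This event has probability zero.

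\textbf{Step 3:} We prove (ii). By Step 2 and (\ref{thetaNeg}), $\E\Theta_{0,T}^{-1/4}\to0$ and $\E\Theta_{b,T}^{-1/4}\to0$. For large $n_Z$, the right-hand side of (\ref{oneStep}) with $\delta=1/4$ is less than one. Then $\E\log L_n(x_*)$ grows at least linearly. As $L_n\le CV(\bar X_n)$, we get $\gamma>0$, and Theorem \ref{thmMain} applies.

\textbf{Step 4:} We prove the last assertion. The kernels $h\one_{[0,T]}$ and $k\one_{[0,T]}$ satisfy \textbf{[K1]--[K3]}, and Step 2 applies to them. Suppose that a stationary version exists, and put $N^-=N((-T,0])$ and $N^+=N((0,T])$. Given the past at time $0$, the process on $(0,T]$ is the one with these truncated kernels, started from $x=X_0^\infty\one_{[0,T]}$. This curve belongs to $\bE$, because $\int_0^T\lambda_tdt$ and $N^+$ are finite and the kernels are bounded. It satisfies $y^2\ge c_1N^-$ on $(0,T]$, where $c_1=\inf_{(0,2T]}h$.

We work conditionally on the past. Let $Y=\int_0^Tv_tdt\ge\|\zeta\|^2_{[0,T]}$. By Lemma \ref{lemGauss}(i) and (iii),
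\[
\E(N^-/Y)^{1/4}\le Cc_1^{-1/4}\,\E\Theta_{0,T}^{-1/4}\le1/2
\]
for all large $n_Z$. Fix such an $n_Z$. For large $N^-$, Lemma \ref{lemCoupling}, (\ref{noCancel}) and the Cauchy--Schwarz inequality give
\[
\PP[N^+<Y/4]\le Cm(x)^{-\eta/2}\le C(N^-)^{-\eta/2}.
\]
Take $\delta=\eta/4$ and $f(t)=(t\vee m_0)^{-\delta}$. For $m_0$ large and $N^-\ge m_0$, we obtain
\[
\E f(N^+)\le4^{-\delta}(N^-)^{-\delta}+C(N^-)^{-\eta/2}<f(N^-).
\]
For $N^-<m_0$ we have $\E f(N^+)\le f(N^-)$ trivially. By stationarity, $\PP[N^-\ge m_0]=0$, which contradicts $\lambda\ge\mu$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corExp}]
Start (\ref{hom}) from $x(u)=(e^{-\beta u/2},0)$ and put $H=v-Z^2>0$. Then
\[
dH_t=\beta(n_Hv_t-H_t)dt,\qquad dZ_t=-\omega Z_tdt+\sqrt{2\omega n_Zv_t}\,dB_t .
\]
For $Y=Z/\sqrt H$, It\^o's formula gives $d\log H_t=\beta\big(n_H(1+Y_t^2)-1\big)dt$ and
\[
dY_t=\frac{Y_t}2\big[\beta-2\omega-\beta n_H(1+Y_t^2)\big]dt+\sqrt{2\omega n_Z(1+Y_t^2)}\,dB_t .
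\]
This diffusion has scale density $(1+u^2)^{-\nu}e^{su^2}$. It is therefore positive recurrent, with invariant density proportional to $(1+u^2)^{\nu-1}e^{-su^2}$. By the ergodic theorem,
\[
\frac1t\log H_t\to\beta\Big(n_H\frac{I(\nu)}{I(\nu-1)}-1\Big)\quad\text{a.s.}
\]
Since $e^{-\beta}H_n\le\int_n^{n+1}v_tdt\le CH_{n+1}$, this is also the limit of $n^{-1}\log\int_n^{n+1}v_tdt$. By Lemma \ref{lemGamma} and Proposition \ref{propLower}, it is negative if and only if $\gamma<0$. We conclude by Theorem \ref{thmMain}.
\end{proof}

\end{document}
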